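\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aff}{\mathcal{A}}

\begin{document}

\title{Secure communication with W states at every error rate below 25\%}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang, Zhang and Tang proposed a communication scheme with three-qubit
W states in which the receiver uses two bases and an intercept-resend
attack causes 25\% errors. This figure is not an error tolerance.
Their scheme leaks information before the eavesdropping check, and the
exact tolerance of two-basis data with disclosed bases is now known to
be 20\%. We give a W state scheme, with the same two measurements at
the receiver and only classical post-processing, that is composably
secure against general attacks at every error rate below 25\%. The
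sender uses a third basis, and both parties keep their bases private.
No scheme with this receiver tolerates 25\%, whatever the sender does.
For $d$-qubit W states and a receiver limited to real measurements, we
show that the exact threshold is $(d-1)/(d+2)$.
\end{abstract}

\maketitle

Quantum key distribution lets two parties, Alice and Bob, communicate
in secret as long as their channel is not too noisy \cite{bb84,bbm92}.
The standard receiver measures each qubit in the $Z$-basis
$\ket{0},\ket{1}$ or the $X$-basis $\ket{\pm}$. Using two-way
classical communication, Gottesman and Lo showed that it can tolerate
an error rate of 18.9\% \cite{gl}, and Chau raised this to 20\%
\cite{chau}. Mishra and Senthilkumar \cite{ms}, Sun, Bhatti and
Elkouss \cite{sbe}, and Shi et al.\ \cite{shi} have recently proved
that 20\% is optimal when the bases are disclosed. Shi et al.\ also
showed that, in this setting, quantum processing at one end alone does
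not help. The known ways to go higher all change the receiver.
Two-qubit gates at both ends give 25\% \cite{bdsw,shi}, and so does
measuring the key pairs in the circular basis at both ends
\cite{sun,xbwang}. Three bases at both ends give 27.6\% \cite{chau}.

The three-qubit W state
\begin{equation}
\ket{W}=\tfrac{1}{\sqrt3}(\ket{100}+\ket{010}+\ket{001})_{123}
\end{equation}
stays entangled when a particle is lost \cite{dvc}. It and its larger
relatives underlie a number of communication schemes
\cite{joo,cao,liu,wzt,sbp}. These schemes are usually compared by the
error rate that a chosen attack produces. Such a number bounds the
tolerable noise from above, but it does not show that any noise can be
tolerated.

Wang, Zhang and Tang \cite{wzt} raised this number from the 8.3\% of
Ref.~\cite{cao} to 25\%, with a receiver that needs only a Hadamard
gate and a $Z$-basis measurement. We call theirs the WZT scheme. Here
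we turn 25\% into a proved and exact tolerance for the same receiver.
The 20\% bound does not apply to our scheme because the bases stay
private. The main idea is that Alice adds private randomness along the
$Y$ axis, which Bob never measures. It costs Bob nothing, and it
destroys the coherence that gives an eavesdropper, Eve, her advantage
in a collective measurement. We build on Maurer's advantage
distillation \cite{maurer} and its analysis by Chernoff exponents
\cite{ggk,slt}. Withholding the bases \cite{hkh,sarg}, adding trusted
noise \cite{kgr}, and the Gaussian limit of many qubits \cite{gk} are
also earlier ideas.

We begin with the leak in the WZT scheme. There Alice encodes a
message bit by applying $I$ or $U=i\sigma_y$ to particle 3, sends the
particle, and announces its basis before the check. In that basis the
particle has the state $\mathrm{diag}(2/3,1/3)$ for the bit 0 and
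$\mathrm{diag}(1/3,2/3)$ for the bit 1. Eve can keep the particles,
forward substitutes and wait for the announcement. She then guesses
each bit with probability $2/3$, and she distinguishes the all-zero
message from the all-one message almost surely. A later abort cannot
undo this. Our scheme therefore uses the message only in its last
step.

We now describe the scheme. The devices are trusted and the classical
channel is authenticated. The error rate $q$ is the mean of the error
rates in the $Z$- and $X$-bases. Given the rate $Q_0<1/4$ to be
tolerated, fix $Q_0<Q_1<Q<1/4$ and put
\begin{equation}
\eta=1-4Q,\qquad \theta=\eta/4 .
\end{equation}
The scheme also uses a symmetric probability distribution $\mu$ on
finitely many real numbers, integers $n,m$, and numbers $e_1,\xi>0$.
They are chosen below and depend only on $Q$.

(S1) Alice prepares an even number $N$ of W states. To each particle 3
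she applies $U$ with probability $1/2$, and then one of $I$, $H$ and
$\mathrm{diag}(1,i)H$ at random, where $H$ is the Hadamard gate. She
measures particles 1 and 2 in the $Z$-basis. Particle 3 is now in a
uniformly random one of the six states
$\ket{0},\ket{1},\ket{\pm},\ket{{\pm}i}$, where
$\ket{{\pm}i}=(\ket0\pm i\ket1)/\sqrt2$. Alice records which one and
sends the particle. Bob measures it in the $Z$- or $X$-basis at random
and records the state that he finds.

(S2) They reorder the positions by a public random permutation. For
each position they publicly draw a uniform element $g$ of the finite
group generated by $H$ and $\sigma_z$. Each party replaces the
recorded state $\ket{\psi}$ by $g\ket{\psi}$. This is only a
relabeling, since $g$ permutes Alice's six states and Bob's four
states up to phases.

(S3) They disclose their records for the first $N/2$ positions. An
error is a position with equal bases and different states. They abort
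if errors make up more than a fraction $Q_1/3$ of these positions.

(S4) The other positions are cut into groups, each made of $m$ blocks
of $n$ positions. For each group Alice draws a private random sign
$s=\pm1$, and Bob draws a private random sign $t=\pm1$. For each block
Alice also draws a private number $y$ from $\mu$. They set
\begin{equation}
z=(s+iy)/\sqrt n,\qquad w=t/\sqrt n .
\end{equation}
Alice accepts the group with probability equal to the product, over
its $nm$ positions, of the weights $f_z$ of her records, given in
Table~\ref{tab}. Bob does the same with the weights $f_w$ of his
records. They announce only whether they accept, and they keep the
group if both do.

\begin{table}[h]
\caption{The weight $f_z$ of a record, for $z=u+iv$. We take $n$ so
large that $|u|+|v|\le\theta$. All weights then lie in $[0,1]$.}
\label{tab}
\centering
\begin{tabular}{|c|c|}\hline
record & weight\\ \hline
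$\ket{0}$ & $1-|u|-|v|$\\ \hline
$\ket{1}$ & $\theta-|u|-|v|$\\ \hline
$\ket{\pm}$ & $|u|\pm u$\\ \hline
$\ket{{\pm}i}$ & $|v|\mp v$\\ \hline
\end{tabular}
\end{table}

(S5) Let $K=\lfloor16^{-nm}N/(4nm)\rfloor$. They abort if fewer than
$K$ groups are kept. Otherwise each party has a string of $K$ signs,
taken from the first $K$ kept groups. Alice announces a hash of her
string of length $\lceil K(h(e_1)+\xi)\rceil$, where $h$ is the binary
entropy. Bob looks for a string with this hash value within Hamming
distance $e_1K$ of his own. He verifies it against a second hash of
length $\lceil\xi K\rceil$, and aborts if either task fails. Finally
both hash the string to a pad of $\ell=\lfloor\xi K\rfloor$ bits.
Alice announces the sum modulo 2 of the pad and her message, and Bob
removes the pad. All hash functions are drawn publicly from
two-universal families.

We turn to the security of the scheme. We call a scheme
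$\epsilon$-secure if two conditions hold for every attack. First, the
probability that Bob outputs a wrong message is at most $\epsilon$.
Second, the final state of the message and Eve's systems, including
the transcript, is within trace distance $\epsilon$ of a state
produced without access to the message.

\emph{Theorem 1.} (a) For every $Q_0<1/4$ there is an $r>0$ such that,
for all large $N$, the scheme carries at least $rN$ bits and is
$e^{-rN}$-secure against general attacks. It aborts with probability
at most $e^{-rN}$ on every memoryless qubit channel with $q\le Q_0$.

(b) Consider any $\epsilon$-secure scheme for $\ell$ bits, without a
shared secret, in which Bob measures each qubit in the $Z$- or
$X$-basis and sends only classical messages. Alice is unrestricted. On
a depolarizing channel with $1/4\le q\le1/2$, its probability $p$ of
not aborting for a uniform message is at most $2^{-\ell}+2\epsilon$.

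We first treat the intercept-resend attack, which proves (b) by the
argument of Ref.~\cite{cll}. Let Eve measure each particle in the $Z$-
or $X$-basis at random and resend the state she finds. This maps the
Bloch vector $(r_x,r_y,r_z)$ to $(r_x,0,r_z)/2$. The depolarizing
channel with $q=1/4$ maps it to $(r_x,r_y,r_z)/2$. The adjoints of the
two channels agree on all of Bob's measurement operators. Hence they
give the same joint statistics for Alice and Bob, even if Alice sends
entangled signals. For larger $q$, Eve also depolarizes the resent
particle. Given Eve's results and the transcript, Bob's output is
independent of Alice's message. By sampling from its conditional
distribution, Eve finds the message as often as Bob does. Thus
$p-\epsilon\le2^{-\ell}+\epsilon$.

We next treat collective attacks. Alice's preparation is equivalent to
measuring half of the pair $(\ket{00}+\ket{11})/\sqrt2$ with the six
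operators $(\ket\psi\bra\psi)^T/3$. We may therefore let Eve supply
independent copies of any two-qubit state and hold their
purifications. Since $g$ is real, the relabeling in (S2) is equivalent
to applying $g\otimes g$ before the measurements. The state averaged
over $g$ commutes with $\sigma_z\otimes\sigma_z$,
$\sigma_x\otimes\sigma_x$ and $H\otimes H$. In the basis
$\ket{00},\ket{01},\ket{10},\ket{11}$ it is therefore
\begin{equation}
\rho=\frac12\begin{pmatrix}
1-q&0&0&\beta\\ 0&q&\gamma&0\\ 0&\gamma&q&0\\ \beta&0&0&1-q
\end{pmatrix},
\label{rho}
\end{equation}
with real $\beta,\gamma$ and $\beta+\gamma=1-2q$. Positivity gives
$|\gamma|\le q$. Bob's measurements do not reveal $\gamma$, so our
bounds must hold for all its values. Eve's system together with $g$
can be obtained from a purification $\ket\Psi_{ABE}$ of $\rho$, and we
give her that purification. For now assume $q\le Q$.

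Summing the transposed projectors with the weights of Table~\ref{tab}
gives
\begin{equation}
F(z)=\begin{pmatrix}1&\bar z\\ z&\theta\end{pmatrix}.
\end{equation}
So Alice's acceptance operator at one position is $F(z)/3$, and Bob's
is $F(w)/2$. Up to the factor $1/6$, Eve is left with
$E(z,w)=\Tr_{AB}[(F(z)\otimes F(w))\ket\Psi\bra\Psi]$. By
Eq.~(\ref{rho}),
\begin{eqnarray}
2\Tr E(z,w)&=&k+2(1-2q)st/n,\label{weight}\\
k&=&(1-q)(1+\theta^2)+2q\theta.\nonumber
\end{eqnarray}
Here $3/4\le k<2$. By convexity, a group is kept with probability at
least $(k/12)^{nm}\ge16^{-nm}$.

The weight (\ref{weight}) does not depend on $y$. In a kept group,
therefore, $s$, $st$ and the numbers $y$ are independent, $s$ is
uniform, and each $y$ still has distribution $\mu$. Using
$(1-x)/(1+x)\le e^{-2x}$ for $0\le x<1$, we get
\begin{equation}
\Pr[s\ne t]\le e^{-4m(1-2q)/k}\le D^m,
\label{bob}
\end{equation}
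where $D=e^{-4(1-2Q)/k_Q}$ and $k_Q$ is the value of $k$ at $q=Q$. The
last step holds because $(1-2q)/k$ decreases with $q$.

If $t=s$, Eve's state for the group is $\tau_s^{\otimes m}$, where
\begin{equation}
\tau_s=\sum_y\mu(y)\left[\frac{E(z,w)}{\Tr E(z,w)}\right]^{\otimes n}.
\end{equation}
We compare her two states by
$\Aff(\tau,\tau')=\Tr\sqrt\tau\sqrt{\tau'}$. This quantity is
multiplicative under tensor products and does not decrease under a
partial trace \cite{petz}. It is uniformly continuous in trace norm,
since $\|\sqrt\tau-\sqrt{\tau'}\|_2^2\le\|\tau-\tau'\|_1$ \cite{ps}.

\emph{Lemma.} There are $\mu$ and $n$ such that every state
(\ref{rho}) with $q\le Q$ satisfies
\begin{equation}
\Aff(\tau_+,\tau_-)\ge B,\qquad B=e^{\eta/4}D .
\label{lemma}
\end{equation}

\emph{Proof.} We purify Eve's states, find the limit of their inner
products, and evaluate $\Aff$ in that limit. Write
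$F(z)=L(z)^\dagger L(z)$ with
\begin{equation}
L(z)=\begin{pmatrix}1&\bar z\\0&\sqrt{\theta-|z|^2}\end{pmatrix}.
\end{equation}
The vector $\ket{z,w}=(L(z)\otimes L(w))\ket\Psi$ purifies $E(z,w)$.
Put
$\kappa_A=z'\bar z+\sqrt{(\theta-|z|^2)(\theta-|z'|^2)}$, and define
$\kappa_B$ in the same way from the real numbers $w,w'$. Then
Eq.~(\ref{rho}) gives
\begin{eqnarray}
2\langle z',w'\ket{z,w}&=&(1-q)(1+\kappa_A\kappa_B)
+q(\kappa_A+\kappa_B)\nonumber\\
&&+\beta(\bar zw+z'w')+\gamma(\bar zw'+z'w).\nonumber
\end{eqnarray}
Take $z=(s+iy)/\sqrt n$ and $w=s/\sqrt n$, and likewise for the primed
variables. Up to $O(n^{-2})$,
\begin{eqnarray}
\kappa_A&=&\theta-\frac{(s-s')^2+(y-y')^2}{2n}
+\frac{i(sy'-s'y)}{n},\nonumber\\
\kappa_B&=&\theta-\frac{(s-s')^2}{2n}.\nonumber
\end{eqnarray}
Define
\begin{equation}
a=\frac{q+(1-q)\theta}{k},\qquad b=\frac\beta k,\qquad
c=\frac\gamma k .
\end{equation}
Then $|c|\le a$ and $0<a\le1$. We obtain
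$2\langle z',w'\ket{z,w}/k=1+C/n+O(n^{-2})$, with
\begin{eqnarray}
C&=&2(b+c)-(a+c)(s-s')^2-\tfrac a2(y-y')^2\nonumber\\
&&+\,i(a+c)(sy'-s'y)+ib(s'y'-sy).\nonumber
\end{eqnarray}
Now normalize the vectors $\ket{z,w}^{\otimes n}$, which removes the
term $2(b+c)$. Any imaginary multiple of $s'y'-sy$ can be absorbed in
their phases. With suitable phases their inner products thus converge,
as $n\to\infty$, to
\begin{eqnarray}
G&=&\exp\big[-(a+c)(s-s')^2-\tfrac a2(y-y')^2\nonumber\\
&&\qquad+\,i(a+c)(s+s')(y'-y)\big].
\label{gram}
\end{eqnarray}
For $y,y'$ in a fixed finite set, the convergence is uniform in $q$
and $\gamma$.

Let $\phi(x)$ be the square root of the normal density with mean 0 and
variance $a$, and let $\lambda=2(a+c)$. Since $|c|\le a$, there are
unit vectors $\ket{\chi_\pm}$ with
$\langle\chi_+\ket{\chi_-}=e^{-2(a^2-c^2)/a}$. A Gaussian integral
shows that the vectors
\begin{equation}
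e^{-iyx}\phi(x-s\lambda)\otimes\ket{\chi_s}
\label{model}
\end{equation}
in $L^2(\mathbb R)\otimes\mathbb C^2$ have exactly the inner products
(\ref{gram}). Here we use
$\lambda^2/(2a)+2(a^2-c^2)/a=4(a+c)$. So the secret sign shifts a wave
packet in position, and Alice's number $y$ gives it a random momentum.

Suppose first that $y$ is normal with mean 0 and variance $T=4/\eta$.
Averaging the states (\ref{model}) over $y$ gives
$\omega_s\otimes\ket{\chi_s}\bra{\chi_s}$. With $x_0=(x+x')/2$,
$x_1=x-x'$ and $\nu=1+4aT$, the kernel of $\omega_s$ is
\begin{equation}
\omega_s(x,x')\propto
\exp\Big[-\frac{(x_0-s\lambda)^2}{2a}-\frac{\nu x_1^2}{8a}\Big].
\end{equation}
For $0<\alpha\le\alpha'$, the kernel
$\exp[-\alpha x_0^2-\alpha'x_1^2/4]$ defines a positive operator,
because its cross term is $e^{(\alpha'-\alpha)xx'/2}$. The square of
this operator has kernel proportional to
\[
\exp\Big[-\frac{2\alpha\alpha'}{\alpha+\alpha'}\,x_0^2
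-\frac{\alpha+\alpha'}{8}\,x_1^2\Big].
\]
Hence $\sqrt{\omega_s}$ has this form, shifted by $s\lambda$, with
$\alpha+\alpha'=\nu/a$ and $\alpha\alpha'=\nu/(4a^2)$. The smaller
root is
\begin{equation}
\alpha=\frac{1}{2a(1+\sqrt{1-1/\nu})}\le\frac{1+1/\nu}{4a}.
\end{equation}
Integrating the product of the two shifted kernels gives
$\Aff(\omega_+,\omega_-)=e^{-2\alpha\lambda^2}$. The second tensor
factor contributes $|\langle\chi_+\ket{\chi_-}|^2$. Let $\Aff_\infty$
be the product of the two. Since $\lambda\le4a$ and $\nu\ge4aT$,
\begin{eqnarray}
-\ln\Aff_\infty&\le&\frac{2(a+c)^2}{a}+\frac2T
+\frac{4(a^2-c^2)}{a}\nonumber\\
&=&8a-\frac{2(a-c)^2}{a}+\frac\eta2\;\le\;8a+\frac\eta2 .
\label{exponent}
\end{eqnarray}
The unknown $\gamma$ has dropped out. The number $a$ increases with
$q$, and at $q=Q$,
\begin{equation}
-\ln D-8a=\frac{4\eta-8(1-Q)\theta}{k_Q}\ge\frac{2\eta}{k_Q}\ge\eta .
\end{equation}
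Therefore $\Aff_\infty\ge e^{\eta/2}D$ for all $q\le Q$ and all
$\gamma$.

It remains to return to finite $\mu$ and $n$. By Eq.~(\ref{gram}),
changing $y$ to $y'$ changes the state (\ref{model}) by at most
$2|y-y'|$ in trace norm. Let $\mu$ be the law of the normal variable
rounded to a finite symmetric grid. If the grid is fine and wide
enough, $\Aff_\infty$ changes by as little as we wish, uniformly in
$q$ and $\gamma$. Fix such a grid. A finite family of vectors is
isometric to the columns of the square root of its Gram matrix, and
the matrix square root is uniformly continuous. So the value of $\Aff$
for the two mixtures of normalized vectors $\ket{z,w}^{\otimes n}$
converges uniformly to its value for the vectors (\ref{model}). For
large $n$ it is at least $e^{\eta/4}D$. Tracing out $A^nB^n$ gives
$\tau_\pm$ and cannot decrease $\Aff$. $\square$

The random momentum is essential in this proof. With $y=0$ the
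exponent in Eq.~(\ref{exponent}) would be $8(a+c)$, which can be
almost twice as large.

We now bound Eve's entropy. The operator $\sigma_z\otimes\sigma_z$
commutes with $\rho$, so on $\ket\Psi$ it acts as a Hermitian unitary
$V$ on $E$. Also $\sigma_zF(z)\sigma_z=F(-z)$, and $\mu$ is symmetric.
Hence $\tau_-=V^{\otimes n}\tau_+V^{\otimes n}$. Write
$\tau_+=\sum_ip_i\ket i\bra i$ and
$v_{ij}=|\bra iV^{\otimes n}\ket j|^2=v_{ji}$. Define the
distributions $P_{ij}=p_iv_{ij}$ and $P'_{ij}=p_jv_{ij}$. The
inequality of Nussbaum and Szko{\l}a \cite{ns} says that any
measurement distinguishing the equally likely states
$\tau_\pm^{\otimes m}$ errs with probability
\begin{equation}
p_{\rm err}\ge\tfrac14\sum\min(P^{\otimes m},P'^{\otimes m}).
\end{equation}
Put $\Aff=\Aff(\tau_+,\tau_-)=\sum\sqrt{PP'}$. Under the distribution
$\sqrt{PP'}/\Aff$, the variable $\Lambda=\ln(p_i/p_j)$ has mean zero
by symmetry. It satisfies $\mathbb E\cosh(\Lambda/2)\le1/\Aff$, so
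$\mathbb E\Lambda^2\le8/\Aff$. For independent copies
$\Lambda_1,\dots,\Lambda_m$, Jensen's inequality and the Lemma give
\begin{equation}
p_{\rm err}\ge\tfrac14\Aff^m\,
\mathbb E\,e^{-|\Lambda_1+\dots+\Lambda_m|/2}
\ge\tfrac14B^me^{-\sqrt{2m/B}} .
\end{equation}
The conditional von Neumann entropy of a bit is at least its
min-entropy, $-\log_2(1-p_{\rm err})\ge p_{\rm err}$ for the best
measurement. Telling Eve whether $s=t$ can only lower her entropy, and
$s=t$ has probability at least $1/2$. So in a kept group
\begin{equation}
H(s|E)\ge h_0,\qquad h_0=\tfrac18B^me^{-\sqrt{2m/B}} .
\label{eve}
\end{equation}
We have $h(D^m)=O(mD^m)$ and $B>D$. We can thus fix $m$ with $D^m<1/2$
and $h_0>h(D^m)$. Then we fix $e_1\in(D^m,1/2)$ and $\xi>0$ such that
\begin{equation}
h_0=h(e_1)+5\xi .
\label{gap}
\end{equation}

Finally we treat general attacks. We need the distance between the
real scheme and an ideal one in which Alice's pad is uniform and
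independent of Eve. Both start with a public random permutation, so
the postselection theorem \cite{ckr} applies. It bounds this distance,
for any input, by $\Gamma=(N+1)^{15}$ times the distance for one fixed
input. That input is a mixture of purified collective attacks,
extended by a system $R$ of dimension at most $\Gamma$ that Eve also
holds.

Let $S$ be Alice's string of $K$ signs. If the scheme aborts before
$S$ is defined, let $S$ be a fresh uniform string. Let $E'$ contain
Eve's systems other than $R$, and the transcript up to the end of
(S4). For a collective attack with $q\le Q$, the kept groups are
independent copies of one state, and they are independent of the other
positions. The asymptotic equipartition theorem \cite{tcr} bounds the
smooth min-entropy of $K$ copies of a bit from below by
$KH(s|E)-8\sqrt{K\log_2(2/\delta^2)}$, provided that
$K\ge\frac85\log_2(2/\delta^2)$. By Eq.~(\ref{eve}),
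\begin{equation}
H_{\min}^{\delta}(S|E')\ge K(h_0-\xi),
\label{hmin}
\end{equation}
with $\delta$ exponentially small in $N$ and independent of the
attack.

For a collective attack with $q>Q$, each checked position is an error
with probability $q/3>Q/3$. By Hoeffding's inequality, (S3) is passed
with exponentially small probability. Then $S$ is exponentially close
to uniform and independent of $E'$, and Eq.~(\ref{hmin}) holds again.
The states that satisfy Eq.~(\ref{hmin}) form a convex set, so it
holds for the mixture too.

By the chain rules for smooth min-entropy \cite{renner,ckr}, giving
Eve $R$ costs at most $2\log_2\Gamma$ bits. The two hash values and
Bob's abort flag cost at most $K(h(e_1)+2\xi)+3$ bits. By
Eq.~(\ref{gap}), at least $2\xi K-2\log_2\Gamma-3$ bits remain. The
leftover hash lemma \cite{renner,tssr} says that hashing to $\ell$
bits gives a distance from the ideal of at most
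$2\delta+2^{(\ell-H_{\min}^\delta)/2}$. For every attack, the pad is
therefore within
\begin{equation}
\Gamma\big(2\delta+2^{3/2}\,\Gamma\,2^{-\xi K/2}\big)
\end{equation}
of an ideal pad. This is exponentially small in $N$. With an ideal
pad, Alice's last announcement is independent of the message. Bob
outputs a wrong message only if the second hash collides, which has
probability at most $2^{-\xi K}$.

On a memoryless channel with $q\le Q_0$, Hoeffding's inequality shows
that three events hold except with exponentially small probability.
The check (S3) is passed, at least $K$ groups are kept, and by
Eq.~(\ref{bob}) the two strings differ in at most $e_1K$ places. Bob's
search covers at most $2^{Kh(e_1)}$ strings, so it meets a wrong one
with probability at most $2^{-\xi K}$. Since $\ell$ grows linearly
with $N$, Theorem 1 is proved.

Higher error rates can be tolerated if a whole W state is sent. Let
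$\ket j$, for $j=1,\dots,d$, be the state of $d$ qubits with one
excitation at place $j$, such as one photon in $d$ modes. We treat the
span of these states as the signal space. It contains the signed W
states $d^{-1/2}\sum_j\pm\ket j$. Let $q_Z$ be the mean probability
that a transmitted state $\ket j$ fails the projection onto itself,
and let $q_W$ be the same for the signed W states. Define the error
rate
\begin{equation}
q_d=\frac{2q_Z+d\,q_W}{d+2}.
\end{equation}
Then $q_2=q$, and on a depolarizing channel $q_d$ is the usual symbol
error rate. We call a receiver real if it measures each signal
separately, with operators that are real in the basis $\ket j$.

\emph{Theorem 2.} For every $d\ge2$, the exact threshold for real
receivers is $q_d=(d-1)/(d+2)$. For every $Q_0$ below it there is a
scheme with the properties in Theorem 1(a). The bound in Theorem 1(b)
holds for every real receiver on a depolarizing channel with
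$(d-1)/(d+2)\le q_d\le1-1/d$.

The threshold is thus 40\% for three-qubit W states and 50\% for
four-qubit W states.

\emph{Proof.} Let the test state $\psi$ be the projector onto a random
$\ket j$ with probability $2/(d+2)$, and onto a random signed W state
otherwise. Put
\[
\Delta=\sum_j\ket{jj}\bra{jj},\qquad
M=\sum_{i,j}\big(\ket{ii}\bra{jj}+\ket{ij}\bra{ji}\big).
\]
The mean of $\psi\otimes\psi$ over the signs is $(I+M-2\Delta)/d^2$,
and its mean over $j$ is $\Delta/d$. Hence
\begin{equation}
\mathbb E\,\psi\otimes\psi=\frac{I+M}{d(d+2)} .
\label{design}
\end{equation}
Let Eve measure with the operators $d\Pr[\psi]\,\psi$ and resend
$\psi$. By Eq.~(\ref{design}) her channel is
$X\mapsto(I\Tr X+X+X^T)/(d+2)$. On real measurement operators its
adjoint agrees with that of the depolarizing channel
$X\mapsto(I\Tr X+2X)/(d+2)$, whose error rate is $(d-1)/(d+2)$. The
proof of Theorem 1(b) now applies.

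For the other direction we use two-dimensional subspaces, as in
Ref.~\cite{chau15}. At each position each party chooses at random
between checking and signaling. When checking, Alice sends a test
state, and Bob projects onto a uniformly chosen test state. When
signaling, each picks a random pair $i<j$. Alice sends one of the six
states of the qubit spanned by her pair. Bob measures the qubit
spanned by his pair in the $Z$- or $X$-basis, with a third outcome for
its complement. They announce the pairs and retain the position if the
pairs agree and the third outcome did not occur.

Consider a collective attack with a state $\sigma$ on
$\mathbb C^d\otimes\mathbb C^d$, and write $\langle\cdot\rangle$ for
its expectations. The probability that both parties check with the
same state and that Bob's projection succeeds is a fixed multiple of
\begin{equation}
1-q_d=d\,\langle\mathbb E\,\psi\otimes\psi\rangle
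=\frac{1+\langle M\rangle}{d+2}.
\end{equation}
Counting these events replaces (S3). A retained position carries the
two-qubit state obtained by projecting both sides of $\sigma$ onto a
pair and summing over the pairs. The trace of this sum is
$J=1+(d-2)\langle\Delta\rangle$, which lies in $[1,d-1]$. Before
normalization, its expectations of $\sigma_z\otimes\sigma_z$ and
$\sigma_x\otimes\sigma_x$ are $d\langle\Delta\rangle-1$ and
$\langle M-2\Delta\rangle$. They add up to $2(1-2q)J$, where $q$ is
the error rate of the retained qubits. Therefore
\begin{equation}
(1-4q)J=\langle M\rangle-2=d-1-(d+2)q_d .
\end{equation}
So a bound on $q_d$ strictly below $(d-1)/(d+2)$ gives a uniform bound
$q\le Q<1/4$. Since $J\ge1$, positions are retained with probability
bounded away from zero. The parties permute all positions publicly,
and apply the relabeling of (S2) and steps (S4) and (S5) to the
retained ones, with $K$ reduced by a constant factor. The proof of
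Theorem 1(a) then holds with $\Gamma=(N+1)^{d^4-1}$. $\square$

In summary, the 25\% error rate of the intercept-resend attack is the
exact tolerance of the two-basis receiver, and a W state source with
classical post-processing attains it. The same attack fixes the
tolerance of real receivers in every dimension. These are results
about thresholds. The rate $r$ that we prove is extremely small, and
the scheme builds a pad before it encrypts, so it is not a direct
communication scheme. The proof also needs Alice's circular states. We
have not settled whether a sender limited to the four states
$\ket0,\ket1,\ket\pm$ can reach 25\%.

\end{document}
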